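\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Mov}{\overline{\operatorname{Mov}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\rnef}{\rho_{\mathrm{nef}}}
\newcommand{\rmov}{\rho_{\mathrm{mov}}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
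\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Symplectic varieties with round cones]{The Picard number of symplectic varieties with round cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Picard numbers for which the nef cone, or the movable cone, of a projective irreducible symplectic manifold of known deformation type can be round. This extends Kov\'acs's bound $\rho\le 11$ for K3 surfaces. For the nef cone in $K3^{[n]}$-type the bound is $11$ if $n-1$ is a perfect square and $12$ otherwise. As a consequence we find the largest dimension of a hyperbolic space, inside the Picard space, on which a group of automorphisms can act as a lattice. We also show that every projective primitive symplectic variety with $\Q$-factorial terminal singularities and $b_2\ge5$ has small deformations with round nef cone and Picard number $\lfloor b_2/2\rfloor$.
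\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The nef cone of a projective K3 surface is cut out of the positive cone by the smooth rational curves. If there are no such curves the cone is round, and the automorphism group is as large as the Picard lattice allows. A theorem of Kov\'acs \cite{Kov94} describes what can happen, and it has two parts. The first is a dichotomy: in Picard number $\rho\ge3$, the closed cone of curves is either round or spanned by smooth rational curves. The second is numerical: the round case occurs precisely for $\rho\le 11$.

On a projective irreducible symplectic manifold $X$, the Beauville--Bogomolov--Fujiki form defines a positive cone $\Pos(X)\subset\Pic(X)_\R$, and
\[
\Nef(X)\subset\Mov(X)\subset\overline{\Pos}(X).
\]
We call either of the first two cones \emph{round} if it equals the third. For $\rho\geq 3$, roundness of the nef (resp.\ movable) cone means that $\Aut(X)$ (resp.\ $\Bir(X)$) acts on $\Pic(X)$ through an arithmetic lattice of $\OO(1,\rho-1)$, see Proposition~\ref{prop:groups}.

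Denisi \cite{Den22} extended Kov\'acs's dichotomy to all dimensions: for $\rho\ge 3$, the pseudo-effective cone is either $\overline{\Pos}(X)$ or the closure of the cone spanned by the prime exceptional divisors. To our knowledge the numerical part has had no such extension.

\begin{problem}\label{prob}
In a given deformation class, which Picard numbers are attained by projective members with round nef cone, or with round movable cone?
\end{problem}

Earlier work gives existence results. Amerik and Verbitsky \cite{AV17} obtained round cones from Picard lattices which represent no small nonzero integer. They used lattices of rank two to construct hyperbolic automorphisms when $b_2\geq5$, and isotropic lattices of higher rank to construct parabolic ones when $b_2\ge14$. Kamenova and Verbitsky \cite{KV21} found round cones of rank two with rational boundary for all $b_2\ge5$. For the opposite question, namely when $\Bir(X)$ is finite, see \cite{DORV26,ASV26}.

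Our main result solves Problem~\ref{prob} for all known deformation types.

\begin{theorem}\label{thm:main}
Let $X$ be a projective irreducible symplectic manifold of one of the following types.
\[
\begin{array}{l|c|c|c}
\text{type}&b_2&\rnef&\rmov\\ \hline
K3^{[2]}&23&11&11\\
K3^{[n]},\ n\ge3,\ n-1\text{ a square}&23&11&12\\
K3^{[n]},\ n-1\text{ not a square}&23&12&12\\
\mathrm{Kum}_n,\ n\ge2&7&5&5\\
\mathrm{OG}6&8&4&6\\
\mathrm{OG}10&24&12&12
\end{array}
\]
\begin{enumerate}
\item If $\Nef(X)$ is round, then $\rho(X)\le\rnef$. If $\Mov(X)$ is round, then $\rho(X)\le\rmov$.
\item For each $1\le r\le\rnef$ (resp.\ $1\le r\le\rmov$), there are arbitrarily small projective deformations of $X$ with Picard number $r$ and round nef (resp.\ movable) cone.
\end{enumerate}
\end{theorem}

Thus the Picard number $12$, impossible for surfaces and for the known fourfolds, first appears in dimension six. Example~\ref{ex} gives an explicit moduli space of sheaves attaining it. The theorem and its proof have the following consequences.

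\begin{corollary}\label{cor:eff}
Let $X$ be as in Theorem~\ref{thm:main}. If $\rho(X)>\rmov$, in particular if $\rho(X)\geq 13$, the pseudo-effective cone of $X$ is the closure of the cone spanned by its prime exceptional divisors.
\end{corollary}

\begin{corollary}\label{cor:arith}
Let $V$ be a rational quadratic space of signature $(1,k)$, $k\ge2$. There is a manifold $X$ as in Theorem~\ref{thm:main} such that $\Pic(X)_\Q\cong V$ and the image of $\Aut(X)$ has finite index in $\OO(\Pic(X))$ if and only if $k\le11$.
\end{corollary}

\begin{corollary}\label{cor:sub}
Let $X$ be as in Theorem~\ref{thm:main}, of any Picard number. Suppose that a subgroup of $\Aut(X)$ (resp.\ $\Bir(X)$) preserves a real subspace $V\subset\Pic(X)_\R$ of signature $(1,k)$, $k\ge2$, and that its image in $\OO(V)$ is a lattice. Then $k\le\rnef-1$ (resp.\ $k\le\rmov-1$). Equality occurs in each deformation type.
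\end{corollary}

The upper bounds depend on the explicit description of the walls, and we prove them only for the types in the table. (Engel and Marquand \cite{EM26} have outlined, without claiming a complete proof, an argument that in dimension at least four there are no other types with $b_2\geq5$. We do not use this.) For existence we have a statement which is independent of the deformation type and allows singularities. Put
\[
r(b)=\begin{cases}(b+1)/2&\text{if } b\equiv1 \bmod 4,\\ \lfloor b/2\rfloor&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:general}
Let $X$ be a projective primitive symplectic variety whose singularities are $\Q$-factorial and terminal, with $b=b_2(X)\ge5$. Let $V\subset H^2(X,\Q)$ be a subspace of signature $(1,r-1)$ with $r\le r(b)$. Then $X$ has arbitrarily small projective locally trivial deformations $X'$ with round nef cone and $\Pic(X')_\Q\cong V$.
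\end{theorem}

The value $r(b)$ is optimal for K3 surfaces, for $K3^{[n]}$-type with $n-1$ a square, and for both O'Grady types.

The proof of Theorem~\ref{thm:general} follows the idea of \cite{AV17} of avoiding all small negative squares. This suffices because wall divisors have bounded square, by \cite{AV20} in the smooth case and \cite{LMP22} in the singular case. We construct the Picard lattice at a single prime and globalize it by weak approximation. For the upper bounds we find walls over every $\Z_p$ and apply strong approximation. The borderline case is $K3^{[n]}$-type with $\rho=12$, which is decided by an isotropic vector in the algebraic Mukai lattice (Proposition~\ref{prop:isotropic}).

\subsection*{Notation and conventions}
We work over $\C$, and consider $H^2(X,\Z)$ and $\Pic(X)$ modulo torsion. Bilinear forms are written $(x,y)$, with $x^2=(x,x)$. On an even lattice we put $Q(x)=x^2/2$. We call a lattice \emph{hyperbolic} if it has signature $(1,r-1)$, and write $L_p=L\otimes\Z_p$. The standard basis of the sum $U^s$ of $s$ hyperbolic planes is $e_1,f_1,\dots,e_s,f_s$. The \emph{divisibility} of a primitive vector $x$ of an ambient lattice $\Lambda$ is the positive generator $\dv(x)$ of $(x,\Lambda)$. It divides $\det\Lambda$.

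\section{Symplectic varieties and their cones}\label{sec:prelim}

In this section we collect the results which reduce Problem~\ref{prob} to lattice theory. Throughout, $X$ is as in Theorem~\ref{thm:general}; see \cite{BL22} for the definitions. The lattice $\Lambda=H^2(X,\Z)$ has signature $(3,b-3)$.

\subsection{Walls}

\begin{definition}
A primitive class $D\in\Pic(X)$ with $D^2<0$ is \emph{extremal} if the linear form $(D,\cdot)$ on $\Pic(X)$ is proportional to a curve contracted by a birational contraction of relative Picard number one. A class $D\in \Pic(X)_\Q$ with $D^2<0$ \emph{bounds} a cone if $D$ or $-D$ is nonnegative on that cone.
\end{definition}

A class of negative square takes both signs on $\Pos(X)$, so a round cone is bounded by no class. Extremal classes are wall divisors, see \cite{Mon15} and \cite[Proposition~7.2]{LMP22}. Hence \cite[Proposition~7.7]{LMP22} gives the following.

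\begin{theorem}\label{thm:bounded}
There is an integer $B>0$, depending only on the locally trivial deformation class of $X$, such that $-B\le D^2<0$ for every extremal class $D$.
\end{theorem}

\begin{lemma}\label{lem:round}
If $X$ has no extremal class, then $\Nef(X)$ is round. The cone $\Mov(X)$ is round if and only if $X$ has no prime exceptional divisor, that is, no prime divisor of negative square.
\end{lemma}

\begin{proof}
Classes in $\Pos(X)$ are big \cite[Lemma~4.7]{LMP22}. As $K_X=0$, the cone theorem \cite[Theorem~3.7]{KM98} shows that $\Nef(X)$ is locally rational polyhedral inside the big cone, and that its faces there define birational contractions. If $\Nef(X)$ is not round, one of its facets therefore meets $\Pos(X)$. The primitive normal vector of this facet is extremal. For the second claim, $\Mov(X)$ is the part of $\overline{\Pos}(X)$ on which all prime exceptional divisors are nonnegative \cite[Proposition~5.8]{LMP22}.
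\end{proof}

\subsection{Deformations with given Picard lattice}

\begin{lemma}\label{lem:deform}
Let $1\le r\le b-2$ and let $\mathcal U$ be a neighbourhood of $X$ in its locally trivial deformation space. There is a nonempty open set $\Omega$ of subspaces of $\Lambda_\R$ of signature $(1,r-1)$ with the following property. Every primitive sublattice $N\subset\Lambda$ with $N_\R\in\Omega$ is the Picard lattice of a projective member of $\mathcal U$ with $\Q$-factorial terminal singularities.
\end{lemma}

\begin{proof}
After shrinking $\mathcal U$, its members are $\Q$-factorial terminal primitive symplectic varieties, and the period map identifies $\mathcal U$ with an open set of oriented positive planes in $\Lambda_\R$ \cite[\S\S4--5]{BL22}. Let $\Omega$ consist of the subspaces of signature $(1,r-1)$ which are orthogonal to some plane in $\mathcal U$. It is nonempty since $r\le b-2$. It is open, as one sees by projecting the plane to the orthogonal complement of a nearby subspace.

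Suppose $N_\R\in\Omega$. The planes of $\mathcal U$ contained in $N_\R^\perp$ form a nonempty open set in the Grassmannian of $N_\R^\perp$. Any $x\in\Lambda\setminus N$ has nonzero projection to $N_\R^\perp$, so the planes orthogonal to $x$ are nowhere dense in this set. A very general plane thus has Picard lattice $N$. The corresponding variety has a line bundle of positive square, so it is projective by \cite[Theorem~6.9]{BL22}.
\end{proof}

\subsection{The known deformation types}\label{ss:known}

With $E_8$ and $A_2$ negative definite, the lattices $\Lambda$ are
\[
\begin{array}{ll}
K3^{[n]}:\ U^3\oplus E_8^2\oplus\langle2-2n\rangle,\qquad&
\mathrm{Kum}_n:\ U^3\oplus\langle-2-2n\rangle,\\[2pt]
\mathrm{OG}10:\ U^3\oplus E_8^2\oplus A_2,&
\mathrm{OG}6:\ U^3\oplus\langle-2\rangle^2.
\end{array}
\]
In $K3^{[n]}$-type we put $t=n-1$ and denote by $\delta$ a generator of the last summand. Since $E_8\otimes\Z_p\cong U_p^4$, for every prime $p$ we have
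\begin{equation}\label{eq:local}
\Lambda_p\cong U_p^{11}\oplus\Z_p\delta,\qquad \delta^2=-2t.
\end{equation}

In $K3^{[n]}$-type and $\mathrm{Kum}_n$-type there is a natural embedding, defined up to isometry, of $\Lambda$ as $v^\perp$ in the unimodular Mukai lattice $\wt\Lambda$. Here $v$ is primitive, with $\wt\Lambda=U^4\oplus E_8^2$ and $v^2=2t$ in the first case, and $\wt\Lambda=U^4$ and $v^2=2n+2$ in the second. For a primitive sublattice $N\subset\Lambda$, let $\wt N$ be the saturation of $N\oplus\Z v$ in $\wt\Lambda$.

We need only the following parts of the classification of walls.

\begin{theorem}\label{thm:walls}
Let $X$ be a projective manifold of known type and $N=\Pic(X)$.
\begin{enumerate}
\item In $K3^{[n]}$-type, each class in $N$ of square $-2$ bounds $\Mov(X)$. The primitive class on the ray of a prime exceptional divisor has square $-2$, or its divisibility is a multiple of $t$.
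\item In $K3^{[n]}$-type, if $w\in\wt N$ satisfies $w^2=0$ and $0<(w,v)\le t$, then the orthogonal projection of $w$ to $N_\Q$ bounds $\Nef(X)$.
\item An extremal class of divisibility one has square $-2$ in $K3^{[n]}$-type. There is no such class in $\mathrm{Kum}_n$-type.
\item In $\mathrm{OG}6$-type, each class in $N$ of square $-2$ bounds $\Nef(X)$. The primitive class on the ray of a prime exceptional divisor has divisibility $2$.
\item In $\mathrm{OG}10$-type, each class in $N$ of square $-2$, and each class of square $-6$ and divisibility $3$, bounds $\Mov(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (1) is due to Markman \cite{Mar13}, see also \cite[\S9]{Mar11}. Item (2) follows from \cite[Theorem~1]{BHT15}, which extends \cite[\S12]{BM14}. Items (4) and (5) are contained in \cite{MR21} and \cite{MO22}.

For (3) we use the criterion of \cite{BM14,Yos16}, as stated in \cite[Theorem~2.9]{KLM19}. It implies that for a wall divisor $D$ the saturation of $\Z D\oplus\Z v$ contains a vector $s$ such that either $0<(s,v)<v^2$, or, in $K3^{[n]}$-type only, $(s,v)=0$ and $s^2=-2$. In the second case $D=\pm s$. In the first, the projection of $s$ to $\Q D$ lies in the dual lattice $\Lambda^*$. It does not lie in $\Lambda$, since $(s,v)\notin v^2\Z$. Hence $\dv(D)>1$.
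\end{proof}

\section{Picard lattices without walls}\label{sec:existence}

\subsection{Local models}

The next lemma provides the local building blocks.

\begin{lemma}\label{lem:graph}
Every even $\Z_p$-lattice of rank $m\le s$ embeds primitively in $U_p^s$.
\end{lemma}

\begin{proof}
Given a basis $x_1,\dots,x_m$, use the isometric embedding
\begin{equation}\label{eq:graph}
x_i\longmapsto e_i+Q(x_i)f_i+\sum_{j>i}(x_i,x_j)f_j.
\end{equation}
Its image is primitive because it projects isomorphically onto the span of $e_1,\dots,e_m$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $\Omega$ be a nonempty open set of subspaces of $\Lambda_\R$ of signature $(1,r-1)$. Let $S$ be a finite set of primes, and for $p\in S$ let $M_p\subset\Lambda_p$ be primitive of rank $r$. Then there is a primitive $N\subset\Lambda$ with $N_\R\in\Omega$ such that $N$ and $M_p$ have the same image in $\Lambda/p^2\Lambda$ for all $p\in S$.

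If moreover $V\subset\Lambda_\Q$ has signature $(1,r-1)$ and $V\otimes\Q_p\cong M_p\otimes\Q_p$ for all $p\in S$, we can achieve $N_\Q\cong V$.
\end{lemma}

\begin{proof}
For a subspace $W\subset\Lambda\otimes\Q_p$, the image of $W\cap\Lambda_p$ in $\Lambda/p^2\Lambda$ is a locally constant function of $W$. The first claim thus follows from weak approximation on the Grassmannian.

For the second, Witt's theorem gives isometries $g_p$ of $\Lambda\otimes\Q_p$ sending $V\otimes\Q_p$ to $M_p\otimes\Q_p$, and a real isometry $g_\infty$ with $g_\infty V_\R\in\Omega$. Composing with a reflection in a vector of $V$ where necessary, we may assume that they all have determinant one. The group $\SO(\Lambda_\Q)$ is a smooth rational variety by the Cayley transform, so it satisfies weak approximation. Choose $g\in\SO(\Lambda_\Q)$ close to $g_\infty$ and to all the $g_p$, and put $N=gV\cap\Lambda$.
\end{proof}

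\subsection{Arbitrary deformation types}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We have $r(b)\le b-2$. Take $\Omega$ as in Lemma~\ref{lem:deform} and $B$ as in Theorem~\ref{thm:bounded}. By Lemmas~\ref{lem:round} and~\ref{lem:approx}, it is enough to find one prime $p$ and a primitive $M_p\subset\Lambda_p$, rationally isometric to $V\otimes\Q_p$, such that
\begin{equation}\label{eq:avoid}
x^2\not\equiv-1,\dots,-B\pmod p\qquad\text{for all }x\in M_p.
\end{equation}
Put $s=\lfloor b/2\rfloor$.

Suppose first that $r\le s$. Choose an odd prime $p>B$ modulo which $(-1)^s\det\Lambda$ is a nonzero square. Unimodular $\Z_p$-lattices are classified by rank and determinant, so $U_p^s$ is an orthogonal summand of $\Lambda_p$. Let $M_p$ be a primitive copy of $p(V\cap\Lambda)_p$ in this summand, given by Lemma~\ref{lem:graph}. All squares of its vectors are divisible by $p$, so \eqref{eq:avoid} holds.

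In the remaining case $b=2s+1$ with $s$ even, and $r=s+1$. The integer $u=\det\Lambda$ is positive, because $b-3$ is even. By Dirichlet's theorem there is a prime
\[
p\equiv-1\pmod{8\,u\,B!}
\]
not dividing $\det(V\cap\Lambda)$. By quadratic reciprocity, all prime factors of $uB!$ are squares modulo $p$, whereas $-1$ is not. So $u$ is a square and $-1,\dots,-B$ are nonsquares modulo $p$.

As $s$ is even, $\Lambda_p\cong\langle u\rangle\oplus U_p^s$. The lattice $(V\cap\Lambda)_p$ is unimodular of rank at least two, hence is isometric to $\langle u\rangle\oplus M'$ for some $M'$ of rank $s$. Let $M_p$ be the sum of $\langle u\rangle$ and a primitive copy of $pM'$ in $U_p^s$. For $x\in M_p$, the class of $x^2$ modulo $p$ is $u$ times a square. This gives \eqref{eq:avoid}.
\end{proof}

\begin{remark}
If $b\equiv3\bmod4$, the summand $\langle u\rangle$ has $u=-\det\Lambda<0$. The same construction then excludes only those negative integers which are not in the rational square class of $u$. For $K3^{[n]}$-type we have $u=-2(n-1)$, which is in the class of $-2$ exactly when $n-1$ is a square.
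\end{remark}

\subsection{Using the divisibility}

For the known types we can go further by prescribing the lattice at the primes dividing $\det\Lambda$ as well. We shall use one observation repeatedly. If $M_p$ lies in a unimodular orthogonal summand of $\Lambda_p$, and $N$ is as in Lemma~\ref{lem:approx}, then
\begin{equation}\label{eq:div}
p\nmid\dv(x)\qquad\text{for every primitive }x\in N.
\end{equation}
Indeed, $x$ reduces modulo $p$ to a nonzero vector of that summand.

\begin{proposition}\label{prop:small}
A projective manifold of $\mathrm{Kum}_n$-type has arbitrarily small projective deformations with round nef cone and any Picard number $1\le r\le5$. The same holds in $\mathrm{OG}6$-type for the movable cone and $1\le r\le6$.
\end{proposition}

\begin{proof}
For each $p\mid\det\Lambda$ choose a primitive $M_p\subset U_p^3$ of rank $r$. Lemmas~\ref{lem:deform} and~\ref{lem:approx} give a deformation on which, by \eqref{eq:div}, all primitive algebraic classes have divisibility one. Apply Theorem~\ref{thm:walls}(3), (4) and Lemma~\ref{lem:round}.
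\end{proof}

\begin{proposition}\label{prop:twelve}
Let $X$ be projective of $K3^{[n]}$-type with $n\ge3$, and let $V\subset\Lambda_\Q$ have signature $(1,11)$. Then $X$ has arbitrarily small projective deformations $X'$ with $\Pic(X')_\Q\cong V$ and round movable cone. If $t=n-1$ is not a square, we can require the nef cone to be round.
\end{proposition}

\begin{proof}
Again we specify local models and apply Lemmas~\ref{lem:deform} and~\ref{lem:approx}, using the splitting \eqref{eq:local}. Write $N$ for the resulting Picard lattice. For every prime $\ell$ the space $V\otimes\Q_\ell$ is isotropic, so it is the sum of a hyperbolic plane and a space $V'_\ell$ of dimension $10$. By Lemma~\ref{lem:graph} there is therefore a primitive sublattice $M_\ell^0\subset U_\ell^{11}$ rationally isometric to $V\otimes\Q_\ell$.

Suppose that $t$ is not a square. Choose a prime $p\nmid2t$ modulo which $t$ is not a square. Being isotropic, $V\otimes\Q_p$ represents $-2t$, and so it splits as $\langle-2t\rangle\oplus V''$. Take a full lattice in $V''$ whose form is divisible by $p$, and let $M''\subset U_p^{11}$ be a primitive copy of it. Prescribe
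\[
M_p=\Z_p\delta\oplus M'',\qquad M_\ell=M_\ell^0\quad\text{for }\ell\mid2t.
\]
Every $x\in N$ satisfies $x^2\equiv-2ta^2\bmod p$ for some $a$, so $x^2\ne-2$. All primitive vectors of $N$ have divisibility one by \eqref{eq:div}. By Theorem~\ref{thm:walls}(3) there is no extremal class. Hence the nef cone, and with it the movable cone, is round.

Now let $t\ge4$ be a square and let $p$ be a prime factor of $t$, so that $p<t$. Take a full even lattice in $V'_p$ on which $Q$ is divisible by $p$, and let $M'$ be a primitive copy of it in the last ten summands of $U_p^{11}$. Prescribe
\[
M_p=\langle e_1,\ \delta+pf_1\rangle\oplus M',\qquad M_\ell=M_\ell^0\quad\text{for }\ell\mid2t,\ \ell\ne p.
\]
The first summand of $M_p$ is rationally a hyperbolic plane, so $M_p$ has the required rational type. For $x=ae_1+c(\delta+pf_1)+m$ with $m\in M'$, we have
\[
Q(x)=pac-tc^2+Q(m)\equiv0\pmod p.
\]
Hence $N$ has no vector of square $-2$. Moreover $(x,f_1)=a$ and $(x,e_1)=pc$. So if $(x,\Lambda_p)\subset p^2\Z_p$, then $a$, $c$ and $m$ are all divisible by $p$. Since $N$ agrees with $M_p$ modulo $p^2$, no primitive vector of $N$ has divisibility divisible by $p^2$. Together with \eqref{eq:div}, this shows that all divisibilities are $1$ or $p$, and neither is a multiple of $t$. By Theorem~\ref{thm:walls}(1) there is no prime exceptional divisor.
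\end{proof}

\section{Walls in large Picard rank}\label{sec:upper}

\subsection{Local and global representations}

We use the following form of strong approximation \cite[Chapter~9, Theorem~1.5]{Cas78}.

\begin{theorem}\label{thm:strong}
Let $N$ be a nondegenerate indefinite lattice of rank at least four and let $a\ne0$ be an integer. Suppose that for every prime $p$ we are given $x_p\in N_p$ with $x_p^2=a$. Then there is $x\in N$ with $x^2=a$ which is arbitrarily close to $x_p$ at any prescribed finite set of primes.
\end{theorem}

\begin{lemma}\label{lem:rank}
Let $L$ be an even lattice of rank $b$, let $N\subset L$ be primitive of rank $r$, and let $p$ be a prime. Denote by $R$ the radical of the bilinear form on $L/pL$, and put $W=N/pN\subset L/pL$.
\begin{enumerate}
\item The bilinear form on $W$ has rank at least $2r-b-\dim(W\cap R)$.
\item If it has rank at least two, then $N_p$ represents $2u$ for every $u\in\Z_p^\times$.
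\end{enumerate}
\end{lemma}

\begin{proof}
The radical of $W$ lies in $W^\perp$, which has dimension $b-r+\dim(W\cap R)$. This proves (1). Under the assumption of (2), $W$ contains a plane on which the bilinear form is nondegenerate. On such a plane $Q$ takes every value in $\F_p^\times$, also for $p=2$. These solutions are smooth points, so they lift by Hensel's lemma.
\end{proof}

\subsection{The O'Grady lattices}

\begin{proposition}\label{prop:og}
Let $N\subset\Lambda$ be a primitive hyperbolic sublattice of rank $r$.
\begin{enumerate}
\item In $\mathrm{OG}6$-type, if $r\ge5$ then $N$ contains a vector of square $-2$.
\item In $\mathrm{OG}10$-type, if $r\ge13$ then $N$ contains a vector of square $-2$, or a vector of square $-6$ and divisibility $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $2r-b\ge2$. By Lemma~\ref{lem:rank}, for $p\nmid\det\Lambda$ the lattice $N_p$ represents twice every unit. Let $W$ and $R$ refer to the one remaining prime.

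(1) By Theorem~\ref{thm:strong} it suffices to represent $-2$ over $\Z_2$. The radical $R$ is spanned by the generators $\epsilon_1,\epsilon_2$ of $\langle-2\rangle^2$. If $R\not\subset W$, the form on $W$ is nonzero by Lemma~\ref{lem:rank}(1). It is alternating, so its rank is at least two and we are done. Otherwise $N$ contains vectors $x_i=\epsilon_i+2y_i$ with $y_i\in\Lambda$. Since $(\epsilon_i,\Lambda)=2\Z$ and $\Lambda$ is even,
\[
x_i^2\equiv-2\pmod 8,\qquad (x_1,x_2)\equiv0\pmod4.
\]
It follows that $(x_1+2x_2)^2\equiv x_1^2+8\bmod16$. One of $x_1$ and $x_1+2x_2$ therefore has square $-2c$ with $c\equiv1\bmod8$, and such a $c$ is a square in $\Z_2^\times$.

(2) The remaining prime is $3$, and $R$ is spanned by a vector $\epsilon\in A_2$ of square $-6$ and divisibility $3$. If $W\cap R=0$, then Lemma~\ref{lem:rank} and Theorem~\ref{thm:strong} give a vector of square $-2$. Otherwise $N$ contains $x=\epsilon+3y$ with $y\in\Lambda$. Then $x^2\equiv-6\bmod9$, so $x^2=-6c^2$ for some $c\in1+3\Z_3$. Thus $x/c\in N_3$ has square $-6$. At the other primes $-6$ is twice a unit, so it is represented too. Theorem~\ref{thm:strong} gives $D\in N$ with $D^2=-6$ and $D\equiv\epsilon\bmod3\Lambda$. This $D$ is primitive of divisibility $3$.
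\end{proof}

\subsection{An isotropic vector in the Mukai lattice}

For $K3^{[n]}$-type and $r=12$, Lemma~\ref{lem:rank} is not enough. We supplement it as follows.

\begin{lemma}\label{lem:isotropic}
Let $H=U_p^s$, let $P\subset H$ be primitive of rank at most $s$, and let $\lambda\colon P\to\Z_p$ be a surjective linear map. Then there is $w\in H$ with $w^2=0$ and $(w,x)=\lambda(x)$ for all $x\in P$.
\end{lemma}

\begin{proof}
Denote reduction modulo $p$ by a bar. Formula \eqref{eq:graph} defines a second embedding of the quadratic space $\bar P$ in $\bar H$. The span of the $f_i$ meets its image trivially and surjects onto the dual of that image. Witt's extension theorem holds for the nonsingular quadratic form $Q$ on $\bar H$ in every characteristic, so the two embeddings differ by an isometry. Consequently there is a subspace $F\subset\bar H$ such that
\[
Q|_F=0,\qquad F\cap\bar P=0,\qquad F\to\bar P^{*}\text{ is surjective}.
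\]
Choose $\bar w\in F$ inducing $\bar\lambda$. It is nonzero, so it does not lie in $\bar P$.

The map $H\to P^*$ is surjective, so $\bar w$ has a lift $w_1\in H$ inducing $\lambda$. For the same reason $P^\perp$ reduces onto $\bar P^\perp$. As $\bar w\notin\bar P=(\bar P^\perp)^\perp$, there is $y\in P^\perp$ such that $(w_1,y)$ is a unit. The polynomial
\[
Q(w_1+cy)=Q(w_1)+c\,(w_1,y)+c^2Q(y)
\]
has the simple root $c=0$ modulo $p$. By Hensel's lemma it has a root $c\in\Z_p$, and we take $w=w_1+cy$.
\end{proof}

\begin{proposition}\label{prop:isotropic}
Let $\Lambda$ be of $K3^{[n]}$-type and let $N\subset\Lambda$ be primitive and hyperbolic of rank $12$. Write $(v,\wt N)=d\Z$ with $d>0$. Then there is $w\in\wt N$ with $w^2=0$ and $(w,v)=d$.
\end{proposition}

\begin{proof}
Let $T$ and $P$ be the orthogonal complements in $\wt\Lambda$ of $\wt N$ and $N$. They have ranks $11$ and $12$, and $P/T$ is infinite cyclic. Let $v'\in P$ represent a generator. Since $\wt\Lambda$ is unimodular, $\wt\Lambda/T=\wt N^*$, and the image of $v'$ in this group is primitive. So $(v',\wt N)=\Z$ and $v\equiv\pm dv'\bmod T$.

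Choose $w_0\in\wt N$ with $(w_0,v)=d$. Then $(w_0,v')=\pm1$, so $\lambda=(w_0,\cdot)\colon P\to\Z$ is surjective. We have $\wt\Lambda_p\cong U_p^{12}$ for every $p$. Lemma~\ref{lem:isotropic} therefore gives an isotropic vector in $w_0+P_p^\perp=w_0+N_p$.

It remains to globalize. Put $x_0=2tw_0-dv\in N$. If $(w,v)=d$, then
\[
(2tw-dv)^2=4t^2w^2-2td^2.
\]
Thus $w\mapsto2tw-dv$ identifies the isotropic vectors of $w_0+N$ with the vectors of $x_0+2tN$ of square $-2td^2$, and likewise over each $\Z_p$. We conclude by Theorem~\ref{thm:strong}, approximating at the primes dividing $2t$.
\end{proof}

\begin{proposition}\label{prop:k3n}
Let $\Lambda$ be of $K3^{[n]}$-type and let $N\subset\Lambda$ be primitive and hyperbolic of rank $r$.
\begin{enumerate}
\item If $r\ge13$, or if $r=12$ and $n=2$, then $N$ contains a vector of square $-2$.
\item If $r=12$ and $t=n-1$ is a square, then $N$ contains a vector of square $-2$, or $\wt N$ contains an isotropic vector $w$ with $0<(w,v)\le t$.
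\end{enumerate}
\end{proposition}

\begin{proof}
The radical of $\Lambda/p\Lambda$ has dimension at most one. For $r\ge13$, Lemma~\ref{lem:rank} shows that the form on $N/pN$ has rank at least $26-23-1=2$ for all $p$. Hence $N$ represents $-2$ by Theorem~\ref{thm:strong}.

Let $r=12$, and take $d$ and $w$ from Proposition~\ref{prop:isotropic}. Note that $d$ divides $v^2=2t$. If $n=2$, then $d$ is $1$ or $2$, and accordingly $2w-v$ or $w-v$ is a vector of $N$ of square $-2$. This proves (1).

For (2), write $t=k^2$. If $d\ne2t$, then $d\le t$ and $w$ is as required. Assume $d=2t$, so that $\wt N=N\oplus\Z v$. We check that $N_p$ represents $-2$ for every $p$. The vector $w-v\in N$ has square $-2k^2$, so for $p\nmid2t$ we can use $(w-v)/k$. For $p\mid2t$, apply Lemma~\ref{lem:rank}(1) to $\wt N\subset\wt\Lambda$. The form on $\wt N/p\wt N$ has rank at least $26-24=2$, and $v$ lies in its radical. So the form on $N/pN$ has rank at least two, and Lemma~\ref{lem:rank}(2) applies. Theorem~\ref{thm:strong} completes the proof.
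\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove (1) in a slightly stronger form:
\begin{equation}\label{eq:strong}
\begin{minipage}{0.82\textwidth}
every primitive hyperbolic sublattice $N\subset\Pic(X)$ of rank greater than $\rnef$ (resp.\ $\rmov$) contains a class which bounds $\Nef(X)$ (resp.\ $\Mov(X)$).
\end{minipage}
\end{equation}
In $\mathrm{Kum}_n$-type, and for the movable cone in $\mathrm{OG}6$-type, there is no such $N$, because $\rho(X)\le b_2-2$. The other O'Grady cases follow from Proposition~\ref{prop:og} and Theorem~\ref{thm:walls}(4), (5). For $K3^{[n]}$-type combine Proposition~\ref{prop:k3n} with Theorem~\ref{thm:walls}(1), (2). Here we use that a class bounding $\Mov(X)$ also bounds $\Nef(X)$.

For (2), the types $\mathrm{Kum}_n$, and $\mathrm{OG}6$ for the movable cone, are Proposition~\ref{prop:small}. Theorem~\ref{thm:general} provides round nef cones, hence round movable cones, for $r\le4$ in $\mathrm{OG}6$-type, for $r\le12$ in $\mathrm{OG}10$-type, and for $r\le11$ in $K3^{[n]}$-type. The remaining case $r=12$ is Proposition~\ref{prop:twelve}.
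\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eff}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:round}, $X$ has a prime exceptional divisor. Its pseudo-effective cone thus differs from $\overline{\Pos}(X)$, and the claim follows from Denisi's dichotomy recalled in the introduction.
\end{proof}

\begin{example}\label{ex}
Let $E=U\oplus E_8$, and let $E(3)$ be this lattice with the form multiplied by $3$. By \cite[Theorem~1.12.4]{Nik80}, every even hyperbolic lattice of rank $11$ embeds primitively in the K3 lattice. So there is a projective K3 surface $S$ with
\[
\Pic(S)=E(3)\oplus\Z\ell,\qquad\ell^2=-60.
\]
The Mukai vector $v=(4,\ell,-8)$ is primitive of square $4$. For a $v$-generic polarization, the moduli space $X$ of stable sheaves with Mukai vector $v$ is of $K3^{[3]}$-type. Its Picard lattice is the orthogonal complement of $v$ in the algebraic Mukai lattice. This complement has rank $12$ and consists of the vectors $(x,\,z+y\ell,\,2x-15y)$ with $x,y\in\Z$ and $z\in E(3)$. Their squares are
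\[
z^2-4x^2+30xy-60y^2\equiv-x^2\pmod3,
\]
so $-2$ does not occur. Moreover $v$ pairs with every algebraic Mukai vector in a multiple of $4=v^2$. The criterion recalled in the proof of Theorem~\ref{thm:walls} shows that $X$ has no wall divisor. Hence $X$ is a sixfold of Picard number $12$ with round nef cone.
\end{example}

\section{From round cones to arithmetic groups}

We finish with the statements about automorphisms. They rest on two standard observations.

\begin{lemma}\label{lem:limit}
Let $X$ be as in Section~\ref{sec:prelim}. Suppose that a subgroup $G$ of $\Aut(X)$ (resp.\ $\Bir(X)$) acts as a lattice on an invariant subspace $V\subset\Pic(X)_\R$ of signature $(1,k)$, $k\ge2$. Then $V\cap\overline{\Pos}(X)$ is contained in $\Nef(X)$ (resp.\ $\Mov(X)$).
\end{lemma}

\begin{proof}
Consider the action of $G$ on the hyperbolic space $\Pos(X)/\R_{>0}$. Its limit set does not depend on the base point. Taking the base point in $V$, we see that the limit set consists of all isotropic rays of $V\cap\overline{\Pos}(X)$. Taking an ample base point, we see that these rays lie in $\Nef(X)$ (resp.\ $\Mov(X)$). The claim follows by convexity.
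\end{proof}

\begin{proposition}\label{prop:groups}
Let $X$ be as in Section~\ref{sec:prelim}, with $\rho(X)\ge3$. Then $\Nef(X)$ (resp.\ $\Mov(X)$) is round if and only if the image of $\Aut(X)$ (resp.\ $\Bir(X)$) has finite index in $\OO(\Pic(X))$.
\end{proposition}

\begin{proof}
A subgroup of finite index in $\OO(\Pic(X))$ is a lattice in $\OO(1,\rho-1)$, so one direction follows from Lemma~\ref{lem:limit}.

For the other we use two results proved in \cite[\S6]{Mar11} for manifolds and in \cite[Theorem~5.12 and Lemma~6.3]{LMP22} in general. The group of Hodge monodromy operators has finite index image in $\OO(\Pic(X))$. It is the semidirect product of the subgroup generated by reflections in prime exceptional divisors and the subgroup induced by $\Bir(X)$. If $\Mov(X)$ is round, the first factor is trivial by Lemma~\ref{lem:round}, so the image of $\Bir(X)$ has finite index. If $\Nef(X)$ is round, every birational self-map also preserves the ample cone, and is therefore an automorphism.
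\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arith}]
Necessity follows from Proposition~\ref{prop:groups} and Theorem~\ref{thm:main}(1). Conversely, let $k\le11$ and let $\Lambda$ be of $K3^{[3]}$-type. The space $V$ embeds in $\Lambda_\Q$ by the Hasse--Minkowski theorem, since it does so over $\R$ and the codimension is at least three. Apply Theorem~\ref{thm:general} if $k\le10$ and Proposition~\ref{prop:twelve} if $k=11$, and conclude by Proposition~\ref{prop:groups}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
Let $G$ be the subgroup in question. Suppose first that $V$ is not defined over $\Q$. Then some automorphism $\tau$ of $\C$ moves $V_\C$ inside $\Pic(X)_\C$. The subspace $\tau(V_\C)$ is $G$-invariant, since $G$ acts by integral matrices. By the Borel density theorem $V_\C$ is an irreducible representation of $G$, so $V_\C\cap\tau(V_\C)=0$. Hence $2(k+1)\le\rho(X)\le b_2-2$, and the table gives $k+1\le\rnef\le\rmov$.

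If $V$ is defined over $\Q$, put $N=V\cap\Pic(X)$. Every class of negative square in $N$ takes both signs on $V\cap\Pos(X)$. By Lemma~\ref{lem:limit}, no class in $N$ bounds $\Nef(X)$ (resp.\ $\Mov(X)$). The inequality now follows from \eqref{eq:strong}. Equality is attained by Theorem~\ref{thm:main}(2) and Proposition~\ref{prop:groups}.
\end{proof}

\begin{thebibliography}{DORV26}

\bibitem[ASV26]{ASV26} E. Amerik, A. Soldatenkov and M. Verbitsky, \emph{Reflective lattices and hyperk\"ahler manifolds}, arXiv:2605.28593.

\bibitem[AV17]{AV17} E. Amerik and M. Verbitsky, \emph{Construction of automorphisms of hyperk\"ahler manifolds}, Compos. Math. 153 (2017), 1610--1621.

\bibitem[AV20]{AV20} E. Amerik and M. Verbitsky, \emph{Collections of parabolic orbits in homogeneous spaces, homogeneous dynamics and hyperk\"ahler geometry}, Int. Math. Res. Not. (2020), 25--38.

\bibitem[BL22]{BL22} B. Bakker and C. Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. 790 (2022), 223--265.

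\bibitem[BHT15]{BHT15} A. Bayer, B. Hassett and Y. Tschinkel, \emph{Mori cones of holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 941--950.

\bibitem[BM14]{BM14} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014), 505--590.

\bibitem[Cas78]{Cas78} J. W. S. Cassels, \emph{Rational quadratic forms}, Academic Press, 1978.

\bibitem[Den22]{Den22} F. A. Denisi, \emph{Pseudo-effective classes on projective irreducible holomorphic symplectic manifolds}, arXiv preprint, 2022.

\bibitem[DORV26]{DORV26} F. A. Denisi, C. Onorati, F. Rizzo and S. Viktorova, \emph{Birational automorphism groups in families of hyper-K\"ahler manifolds}, arXiv:2601.16090.

\bibitem[EM26]{EM26} P. Engel and L. Marquand, \emph{Classification of hyperk\"ahler manifolds}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

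\bibitem[KV21]{KV21} L. Kamenova and M. Verbitsky, \emph{Roundness of the ample cone and existence of double Lagrangian fibrations on hyperk\"ahler manifolds}, arXiv preprint, 2021.

\bibitem[KLM19]{KLM19} A. L. Knutsen, M. Lelli-Chiesa and G. Mongardi, \emph{Wall divisors and algebraically coisotropic subvarieties of irreducible holomorphic symplectic manifolds}, Trans. Amer. Math. Soc. 371 (2019), 1403--1438.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kov94]{Kov94} S. J. Kov\'acs, \emph{The cone of curves of a K3 surface}, Math. Ann. 300 (1994), 681--691.

\bibitem[LMP22]{LMP22} C. Lehn, G. Mongardi and G. Pacienza, \emph{The Morrison--Kawamata cone conjecture for singular symplectic varieties}, arXiv preprint, July 2022 (numbering as in that version).

\bibitem[Mar11]{Mar11} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer, 2011, 257--322.

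\bibitem[Mar13]{Mar13} E. Markman, \emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}, Kyoto J. Math. 53 (2013), 345--403.

\bibitem[Mon15]{Mon15} G. Mongardi, \emph{A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. 19 (2015), 583--591.

\bibitem[MO22]{MO22} G. Mongardi and C. Onorati, \emph{Birational geometry of irreducible holomorphic symplectic tenfolds of O'Grady type}, Math. Z. 300 (2022), 3497--3526.

\bibitem[MR21]{MR21} G. Mongardi and A. Rapagnetta, \emph{Monodromy and birational geometry of O'Grady's sixfolds}, J. Math. Pures Appl. 146 (2021), 31--68.

\bibitem[Nik80]{Nik80} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem[Yos16]{Yos16} K. Yoshioka, \emph{Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface}, Adv. Stud. Pure Math. 69 (2016), 473--537.

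\end{thebibliography}

\end{document}
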